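\documentclass[oneside,12pt,reqno]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\zd}{\mathbb Z^d}
\newcommand{\n}{\mathbf n}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\ve}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\be}{\mathbf e}
\newcommand{\bo}{\mathbf 0}
\newcommand{\cY}{\mathcal Y}
\newcommand{\tp}{\operatorname{top}}

\begin{document}
\frenchspacing

\title[A short proof of disjointness]{A short proof of disjointness for
zero-dimensional algebraic actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Einsiedler and Ward proved that zero-dimensional prime $\zd$-actions of
entropy co-rank one are disjoint when their non-expansive sets differ.
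We deduce this, and their companion theorem for entropy rank one, from
two elementary bounds on a single mutual information. The same argument
removes the restriction on the rank.
\end{abstract}

\maketitle

This note gives short proofs of the two main results of Einsiedler and
Ward~\cite{EW}, which are Theorems~6.2 and~5.1 in the arXiv version of
that paper. Both say that algebraic $\zd$-actions on zero-dimensional
groups have no non-trivial joinings if their sets $N(\cdot)$ of
non-expansive vectors differ suitably. Definitions are recalled in
Section~\ref{intro}.

\medskip
\noindent{\bf Theorem~\ref{main}.}
{\it Two zero-dimensional prime $\zd$-actions $\mathsf Y$, $\mathsf Z$ of
entropy co-rank one are disjoint whenever $N(\alpha_Y)\neq N(\alpha_Z)$.}

\medskip
\noindent{\bf Theorem~\ref{rankone}.}
{\it Irreducible zero-dimensional algebraic $\zd$-actions
$\mathsf X_1,\dots,\mathsf X_n$ of entropy rank one are mutually disjoint
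provided that $N(\alpha_j)\not\subset\bigcup_{i>j}N(\alpha_i)$ for
every $j$.}
\medskip

The proofs in~\cite{EW}, which are the only earlier ones we know, use the
half-space entropies of Kitchens and Schmidt~\cite{KS} and
Einsiedler~\cite{E}. A conditional version of an entropy formula
from~\cite{E} gives an addition formula for these entropies. This shows
that certain conditional measures of a joining are uniform, and hence that
the joining is invariant under a group of translations. That group must
then be shown to be large enough.

None of these steps is needed here. We keep the starting point
of~\cite{EW}, a vector that is non-expansive for $\mathsf Y$ and expansive
for $\mathsf Z$, and show directly that each character of $Y$ is
independent of each character of $Z$. The reason is as follows. A slab of
$Z$-coordinates of width comparable to $L$ determines a pyramid above it,
and the pyramid contains about $L^{d-1}$ sites at which the
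$Y$-coordinates are independent. Any correlation between the systems would
therefore give the slab information of order $L^{d-1}$ about
$Y$-coordinates far above it. Subadditivity of entropy rules this out.

The argument is in the spirit of the theorems of Pinsker~\cite{P} and
Furstenberg~\cite{F} on independence from systems of zero entropy. The
pyramid is the usual coding argument of Boyle and Lind~\cite{BL}, and
subadditivity is used much as in proofs of the classical Abramov--Rokhlin
formula (cf.~\cite{WZ}).

The whole proof of Theorem~\ref{main} is in Sections~\ref{intro},
\ref{slabs} and~\ref{corank}. Theorem~\ref{rankone} also needs a passage
to a subaction, as it does in~\cite{EW}; we make this by Noether
normalization. An extension to other entropy ranks was anticipated
in~\cite{EW}, and Theorem~\ref{anyrank} provides one.

\section{Introduction}\label{intro}

Let $R_d=\ZZ[u_1^{\pm1},\dots,u_d^{\pm1}]$. An algebraic $\zd$-action
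$\mathsf X=(X,\alpha)$ is dual to a countable $R_d$-module $M$
(see~\cite{S}). Each $a\in M$ gives a character $\chi_a$ of $X$, and
$\chi_a\circ\alpha^{\n}=\chi_{\bu^{\n}a}$. The group $X$ is
zero-dimensional exactly when $M$ is a torsion group. A \emph{joining} of
several actions is an invariant probability measure on their product with
Haar marginals. The actions are \emph{(mutually) disjoint} if Haar measure
is their only joining.

The action is \emph{prime} if $M=R_d/\mathfrak p$ for a prime ideal
$\mathfrak p$, and \emph{irreducible} if all proper closed invariant
subgroups of $X$ are finite. Its \emph{entropy rank} is the largest rank
of a subgroup of $\zd$ acting with positive entropy, and \emph{co-rank
one} means rank $d-1$. A vector $\ve\in\RR^d\setminus\{\bo\}$ is
\emph{expansive} if there is a neighbourhood $U$ of $0$ in $X$ such that
only $x=0$ has $\alpha^{\n}x\in U$ for all $\n$ in
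$\mathsf H_{\ve}=\{\n\in\zd\mid\ve\cdot\n<0\}$. The other non-zero vectors
form $N(\alpha)$.

Zero-dimensionality is a standing assumption in~\cite{EW}, and
Theorem~\ref{main} needs it. Indeed, the actions dual to $R_2/(u_2-1)$ and
$R_2/(2,u_2-1)$ satisfy the other hypotheses, and the second is a
measurable factor of the first.

We use two background facts from~\cite{ELMW} to put the hypotheses in
algebraic form.
\begin{itemize}
\item The entropy rank of a zero-dimensional prime action is the Krull
dimension of $R_d/\mathfrak p$ (\cite{ELMW}, Prop.~7.3).
\item If $M$ is finitely generated, then a vector is expansive for $\alpha$
if and only if it is expansive for the prime action of each prime ideal
associated to $M$ (\cite{ELMW}, Th.~4.9). This is needed only for
Theorem~\ref{rankone}.
\end{itemize}

From now on $A$ denotes a domain $R_d/\mathfrak p$ of characteristic
$p>0$; its Krull dimension is its transcendence degree over $\FF_p$.
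Different rings may have different characteristics. A \emph{system over
$A$} is an action dual to a non-zero, finitely generated, torsion-free
$A$-module, for example to $A$ itself. A \emph{relation} of $A$ is a
non-zero $g\in\FF_p[u_1^{\pm1},\dots,u_d^{\pm1}]$ that vanishes in $A$.
Write $\tp_{\ve}(g)$ for the sum of those terms $c_{\n}\bu^{\n}$ of $g$ for
which $\ve\cdot\n$ is largest, so that
$\tp_{\ve}(gg')=\tp_{\ve}(g)\tp_{\ve}(g')$. The \emph{top} of $g$ is
$\tp_{\be_d}(g)$. A \emph{monomial} may have any non-zero coefficient.
The next lemma is well known (cf.~\cite{ELMW}, Sect.~4).

\begin{lemma}\label{expansive}
A vector $\ve$ is expansive for a system over $A$ if and only if $A$ has a
relation $g$ for which $\tp_{\ve}(g)$ is a monomial.
\end{lemma}

\begin{proof}
By the second fact above we may take $M=A$. Then
$X=\operatorname{Hom}(A,\FF_p)$ is a subshift with coordinates
$x_{\n}=x(\bu^{\n})$. So $\ve$ is expansive exactly when no non-zero point
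vanishes on $\mathsf H_{\ve}$, that is, when the $\bu^{\n}$ with
$\n\in\mathsf H_{\ve}$ span $A$. If they do, then
\begin{equation}\label{rule}
1=\sum_{\bs\in S}c_{\bs}\bu^{\bs}\ \mbox{ in }A,
\qquad\mbox{with }S\subset\mathsf H_{\ve}\mbox{ finite},
\end{equation}
which gives a relation of the stated kind. Conversely, dividing such a
relation $g$ by $\tp_{\ve}(g)$ gives~\eqref{rule}, and repeated use
of~\eqref{rule} expresses any monomial in terms of those with exponents in
$\mathsf H_{\ve}$.
\end{proof}

\section{The entropy of a slab}\label{slabs}

For random variables $\xi,\eta$ with finitely many values and a
$\sigma$-algebra $\mathcal C$, the mutual information is
\[
I(\xi;\eta\mid\mathcal C)
=H(\xi\mid\mathcal C)-H(\xi\mid\eta,\mathcal C)
=H(\eta\mid\mathcal C)-H(\eta\mid\xi,\mathcal C).
\]
The unconditional quantity $I(\xi;\eta)$ is non-negative, and vanishes only
if $\xi$ and $\eta$ are independent. Below, intervals consist of integers,
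and $z_F$ stands for $(z_{\n})_{\n\in F}$.

\begin{lemma}\label{key}
Let $d\ge2$, and let $(y_{\n},z_{\n})_{\n\in\zd}$ be a stationary random
field with finitely many values. Write $\cY_t$ for the $\sigma$-algebra
generated by the $y_{\n}$ with $n_d\le t$. Suppose that
\begin{enumerate}
\item[(a)] $z_{\bo}$ is a function of $z_S$ for some finite set
$S\subset\{\n\mid n_d<0\}$;
\item[(b)] $\cY_0$ and the variables $y_{\n}$ with $n_1=0$, $n_d>0$ are
jointly independent.
\end{enumerate}
Then $y_{\bo}$ and $z_{\bo}$ are independent.
\end{lemma}

\begin{proof}
Choose an integer $r\ge1$ with $S\subset[-r,r]^d$, and put
\[
Q_L=[-2rL,2rL)^{d-1}\times(-r,0],\qquad
h=\inf_{L,t\ge1}\frac{H(z_{Q_L}\mid\cY_t)}{L^{d-1}}.
\]
Given $\epsilon>0$, fix $\ell$ and $t$ with
$H(z_{Q_\ell}\mid\cY_t)\le(h+\epsilon)\ell^{d-1}$. Let $L>t$ be a multiple
of $\ell$, and let
\[
F=\{0\}\times[0,L)^{d-2}\times(t,L].
\]
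We estimate $I(y_F;z_{Q_L}\mid\cY_t)$ in two ways.

The slab $Q_L$ is the union of $(L/\ell)^{d-1}$ translates of $Q_\ell$ by
vectors in $\ZZ^{d-1}\times\{0\}$, and these translations preserve
$\cY_t$. Hence $H(z_{Q_L}\mid\cY_t)\le(h+\epsilon)L^{d-1}$, while
$H(z_{Q_L}\mid\cY_L)\ge hL^{d-1}$ by the definition of $h$. Since $y_F$ is
$\cY_L$-measurable,
\begin{equation}\label{upper}
I(y_F;z_{Q_L}\mid\cY_t)\le H(z_{Q_L}\mid\cY_t)-H(z_{Q_L}\mid\cY_L)
\le\epsilon L^{d-1}.
\end{equation}

By (a) and induction on $j\ge0$, the variable $z_{Q_L}$ determines
$z_{\n}$ whenever $-r<n_d\le j$ and $|n_i|<2rL-rj$ for all $i<d$. Taking
$j=L$ shows that it determines $z_F$. Thus
\[
H(y_F\mid z_{Q_L},\cY_t)\le\sum_{\n\in F}H(y_{\n}\mid z_{\n})
=|F|\,H(y_{\bo}\mid z_{\bo}).
\]
By (b) and stationarity, $H(y_F\mid\cY_t)=|F|\,H(y_{\bo})$. Subtracting
gives
\begin{equation}\label{lower}
I(y_F;z_{Q_L}\mid\cY_t)\ge|F|\,I(y_{\bo};z_{\bo})
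=(L-t)L^{d-2}\,I(y_{\bo};z_{\bo}).
\end{equation}
Compare~\eqref{upper} with~\eqref{lower} and let $L\to\infty$ to get
$I(y_{\bo};z_{\bo})\le\epsilon$. As $\epsilon$ was arbitrary, the lemma
follows.
\end{proof}

Applied to characters, Lemma~\ref{key} becomes an algebraic test for
disjointness. Theorem~\ref{main} uses the case $n=2$, $k=d-1$.

\begin{corollary}\label{test}
Let $\mathsf X_1,\dots,\mathsf X_n$ be systems over $A_1,\dots,A_n$, and
let $1\le k\le d-1$. Suppose that
\begin{enumerate}
\item[(A)] each of $A_2,\dots,A_n$ has a relation in the variables
$u_1,\dots,u_k,u_d$ whose top is a monomial;
\item[(B)] $A_1$ has no relation whose top involves only
$u_2,\dots,u_k,u_d$.
\end{enumerate}
Then every joining is the product of Haar measure on $X_1$ with a joining
of $\mathsf X_2,\dots,\mathsf X_n$.
\end{corollary}

\begin{proof}
Let $(x_1,\dots,x_n)$ be distributed according to a joining $\mu$, and fix
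elements $a_j$ of the dual modules $M_j$, with $a_1\neq0$. For $\n$ in the
lattice $\Lambda\cong\ZZ^{k+1}$ with basis $\be_1,\dots,\be_k,\be_d$, put
\[
y_{\n}=\chi_{\bu^{\n}a_1}(x_1),\qquad
z_{\n}=\bigl(\chi_{\bu^{\n}a_j}(x_j)\bigr)_{2\le j\le n}.
\]
This field is stationary and takes finitely many values. By (A), each
$A_j$ with $j\ge2$ satisfies an identity~\eqref{rule} with
$S\subset\Lambda\cap\mathsf H_{\be_d}$. Then
$\chi_{a_j}=\prod_{\bs\in S}\chi_{\bu^{\bs}a_j}^{c_{\bs}}$, which
gives~(a).

For (b), consider the subgroup of $M_1$ spanned by the $\bu^{\n}a_1$ with
$n_d\le0$, together with the subgroups $\FF_p\bu^{\n}a_1$ for
$\n\in\Lambda$ with $n_1=0$ and $n_d>0$. Their sum is direct: since $M_1$
is torsion-free, a non-trivial dependence would give a relation of $A_1$
forbidden by (B). By duality $X_1$ maps onto the product of the duals of
these subgroups, and so carries Haar measure to the product of their Haar
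measures. This gives~(b).

Lemma~\ref{key} now shows that
\[
\int\prod_{j\ge1}\chi_{a_j}(x_j)\,\mathrm d\mu
=\int\chi_{a_1}(x_1)\,\mathrm d\mu\cdot
\int\prod_{j\ge2}\chi_{a_j}(x_j)\,\mathrm d\mu.
\]
The same holds trivially if $a_1=0$, and a measure is determined by its
Fourier coefficients.
\end{proof}

\section{Ledrappier's example}\label{example}

The model case in~\cite{EW} shows what the hypotheses mean. Let
$\mathsf Z$ be Ledrappier's system and $\mathsf Y$ its reflection, dual to
\[
R_2/(2,\,1+u_1+u_2)\quad\mbox{and}\quad R_2/(2,\,1+u_1+u_2^{-1})
\]
respectively. In $Z$ each coordinate is the sum of two coordinates in the
row below, so a horizontal segment determines a triangle above it. In $Y$
each row is determined by the row below and one free bit, which may be
taken on the vertical axis. These are (a) and (b) for the coordinate
fields, with $Q_L$ a horizontal segment and $F$ a vertical one.

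Algebraically, the relation $1+u_1+u_2$ of the first ring has top $u_2$,
while the top of every relation of the second is divisible by $1+u_1$. So
Corollary~\ref{test} applies with $k=1$, and the systems are disjoint.

\section{Entropy co-rank one}\label{corank}

The general case needs only a change of coordinates in addition.

\begin{theorem}\label{main}
Two zero-dimensional prime $\zd$-actions $\mathsf Y$, $\mathsf Z$ of
entropy co-rank one are disjoint whenever $N(\alpha_Y)\neq N(\alpha_Z)$.
\end{theorem}

\begin{proof}
The dual rings have dimension $d-1$, and a prime ideal of height one in a
unique factorization domain is principal. So they have the form
\[
A_1=\FF_p[u_1^{\pm1},\dots,u_d^{\pm1}]/(f),\qquad
A_2=\FF_{p'}[u_1^{\pm1},\dots,u_d^{\pm1}]/(f').
\]
By symmetry assume that there is a vector
$\ve\in N(\alpha_Y)\setminus N(\alpha_Z)$. Only monomials divide
monomials, so by Lemma~\ref{expansive} this says exactly that
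$\tp_{\ve}(f')$ is a monomial and $\tp_{\ve}(f)$ is not.

The vectors giving these same two polynomials are described by finitely
many homogeneous linear equations and strict inequalities with integer
coefficients. We may therefore take $\ve$ to be a primitive integer
vector, and then change the basis of $\zd$ so that $\ve=\be_d$. Two
exponents in the top of $f$ differ in some coordinate other than the last,
say the first.

Now apply Corollary~\ref{test} with $k=d-1$. The relation $f'$ gives~(A).
The top of any relation of $A_1$ is a non-zero multiple of the top of $f$,
so it too contains two different powers of $u_1$. This gives~(B).
\end{proof}

\section{Reduction to a subaction}\label{reduction}

For smaller entropy rank we need (A) with fewer variables. The next lemma
is Noether normalization by monomials, carried out in several rings at
once.

\begin{lemma}\label{noether}
Let $A_1,\dots,A_n$ have dimension at most $k$, where $1\le k\le d-1$.
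After a change of basis in $\ZZ^{d-1}\times\{0\}$, the elements
$u_1^{\pm1},\dots,u_{d-1}^{\pm1}$ of each $A_j$ are integral over the
subring generated by $u_1^{\pm1},\dots,u_k^{\pm1}$. Each $A_j$ for which
$\be_d$ is expansive then has a relation as in {\rm(A)}.
\end{lemma}

\begin{proof}
Take $m=d-1,\dots,k+1$ in turn. Since $m>k$, each $A_j$ has a relation
$g_j$ in $u_1,\dots,u_m$. Choose a primitive $\bw\in\ZZ^m$ such that
$\n\mapsto\bw\cdot\n$ is injective on the support of every $g_j$, and
change the basis of $\ZZ^m$ so that $\bw\cdot\n=n_m$. As a polynomial in
$u_m$, each $g_j$ now has monomials for its highest and lowest
coefficients. Hence $u_m^{\pm1}$ are integral over the subring generated
by $u_1^{\pm1},\dots,u_{m-1}^{\pm1}$. Later steps do not alter this
subring, so the first claim follows by transitivity of integrality.

If $\be_d$ is expansive, then by Lemma~\ref{expansive} the element $u_d$
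is integral over the subring generated by
$u_1^{\pm1},\dots,u_{d-1}^{\pm1}$, and hence over the one generated by
$u_1^{\pm1},\dots,u_k^{\pm1}$. A monic equation for $u_d$ over the latter
is the required relation.
\end{proof}

The restriction $k\le d-1$ is harmless. Adjoining a generator that acts
trivially changes neither the rings nor the joinings, and by
Lemma~\ref{expansive} it replaces $N(\alpha)$ by $N(\alpha)\times\{0\}$.
In the next section we therefore assume that $d$ exceeds the dimensions of
all the rings.

\section{Applications to other ranks}\label{applications}

\begin{theorem}\label{rankone}
Irreducible zero-dimensional algebraic $\zd$-actions
$\mathsf X_1,\dots,\mathsf X_n$ of entropy rank one are mutually disjoint
provided that $N(\alpha_j)\not\subset\bigcup_{i>j}N(\alpha_i)$ for
every $j$.
\end{theorem}

\begin{proof}
We first check that each $\mathsf X_j$ is a system over a ring $A_j$ of
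dimension one. Its dual module $M$ is an infinite torsion group. By
irreducibility every non-zero submodule has finite index, and so is
infinite. An associated prime $\mathfrak p$ gives a submodule
$A\cong R_d/\mathfrak p$ of finite index, so $M$ is finitely generated.
For $g\in\mathfrak p$ the submodule $gM$ is a quotient of $M/A$, hence
finite, hence zero. For $a\neq0$ the infinite submodule $R_da$ meets $A$
non-trivially, so the annihilator of $a$ is exactly $\mathfrak p$. Thus
$M$ is a torsion-free $A$-module. Finally, $A$ is infinite and its proper
quotients are finite, so it has dimension one.

Let $\ve$ be non-expansive for $\mathsf X_1$ and expansive for the other
systems. For any $i\neq i'$ the ring $A_1$ has a relation $g$ in
$u_i,u_{i'}$. By Lemma~\ref{expansive}, $\tp_{\ve}(g)$ is not a monomial,
so $v_i$ and $v_{i'}$ are rationally dependent. Hence $\ve$ is a positive
multiple of a primitive integer vector, and we may assume that
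$\ve=\be_d$.

Take $k=1$. Lemma~\ref{noether} gives~(A). A top involving only $u_d$ is a
monomial, so Lemma~\ref{expansive} gives~(B). By Corollary~\ref{test},
Haar measure on $X_1$ splits off from any joining, and induction on $n$
finishes the proof.
\end{proof}

The final result goes beyond~\cite{EW}, and uses one more fact. For a
prime action whose ring $A$ has dimension $k$, Lemma~\ref{expansive}
identifies $N(\alpha)\cup\{\bo\}$, up to sign, with the tropical variety
of $A$. By the theorem of Bieri and Groves~\cite{BG}, this is a finite
union of closed rational polyhedral cones of dimension $k$.

\begin{theorem}\label{anyrank}
Theorem~\ref{main} holds with no assumption on the entropy ranks of
$\mathsf Y$ and $\mathsf Z$.
\end{theorem}

\begin{proof}
Let $A_1,A_2$ be the rings dual to $Y,Z$. By the description just given,
we may label the systems so that $k=\dim A_1\ge\dim A_2$ and
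$N(\alpha_Y)\not\subset N(\alpha_Z)$. Then $k\ge1$, and
$N(\alpha_Y)\setminus N(\alpha_Z)$ contains a primitive integer vector,
which we take to be $\be_d$.

Let $A^-\subset A_1$ be the subring generated by
$u_1^{\pm1},\dots,u_{d-1}^{\pm1}$ and $u_d^{-1}$. It has dimension $k$,
and $u_d^{-1}$ is not a unit in it because~\eqref{rule} fails. Let
$\mathfrak q$ be a prime of $A^-$ minimal over $u_d^{-1}$. By Krull's
principal ideal theorem, $B=A^-/\mathfrak q$ has dimension $k-1$.

The domain $B$ is generated by $u_1^{\pm1},\dots,u_{d-1}^{\pm1}$, so it
becomes a quotient of $R_d$ on sending the last variable to $1$. Apply
Lemma~\ref{noether} to $A_2$ and $B$. This gives~(A), and shows that some
$k-1$ of $u_1,\dots,u_k$, say $u_2,\dots,u_k$, are algebraically
independent in $B$. If a relation $g$ of $A_1$ had top
$u_d^m\,g'(u_2,\dots,u_k)$, then reducing the identity $u_d^{-m}g=0$ in
$A^-$ modulo $\mathfrak q$ would give $g'=0$ in $B$, a contradiction. So
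(B) holds as well, and Corollary~\ref{test} applies.
\end{proof}

\end{document}
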